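\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the asymptotics of Wilson lines in the abelian lattice Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilson lines are the basic gauge invariant observables of the abelian lattice Higgs model. Forsstr\"om showed that on $\Z^4$, with structure group $\Z_n$ and large hopping parameter, the expectation of a Wilson line is to leading order a spin correlation times a factor that decays exponentially in the length of the line. We give a short and self-contained proof of this theorem. An induction over the edges shows that the partition function has no zeros for small complex weights. The leading term is then read off from one Taylor coefficient, and the Schwarz lemma bounds the rest. The resulting error is smaller than the original one, and depends on neither the length nor the shape of the line.
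\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In a lattice gauge theory, as introduced by Wegner~\cite{wegner} and Wilson~\cite{wilson}, the spins sit on the edges of a lattice and interact around plaquettes. Coupling them to a second field on the vertices gives the lattice Higgs model~\cite{fs}. In this model open paths, as well as loops, carry gauge invariant observables, which are called Wilson lines.

Chatterjee~\cite{chatterjee} found the leading term of Wilson loop expectations in the pure $\Z_2$ theory at low temperature. His result was extended to other finite groups in~\cite{cao,flv20} and to Higgs models in~\cite{adhikari,flv21}. Forsstr\"om~\cite{f} then obtained the leading term for Wilson lines, by a long probabilistic argument. The purpose of this paper is to prove her theorem using only one induction and elementary complex analysis.

\subsection{Preliminary notation}

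Let $G=\Z_n$ with $n\geq2$, and let $\rho\colon G\to\mathbb{C}$ be a faithful character. Let $E$ and $P$ be the sets of positively oriented edges and plaquettes of $\Z^4$, and let $E_N$ and $P_N$ consist of those contained in the box $B_N\coloneqq[-N,N]^4\cap\Z^4$. A \emph{configuration} is a function $\sigma$ from edges to $G$, with $\sigma(-e)=-\sigma(e)$. Its support is regarded as a subset of $E$. We write $d\sigma(p)$ for the sum of $\sigma$ over the oriented boundary of the plaquette $p$, and call $\sigma$ \emph{closed} if $d\sigma=0$. For $e\in E$ and $h\in G$, the configuration $h\one_e$ equals $h$ at $e$ and vanishes on the rest of $E$.

\subsection{The abelian lattice Higgs model}

For $\beta,\kappa\geq0$, the fixed length Higgs model on $B_N$ gives a pair $\sigma\in G^{E_N}$, $\phi\in G^{B_N}$ a probability proportional to
\[
 \exp\Bigl(2\beta\sum_{p\in P_N}\re\rho\bigl(d\sigma(p)\bigr)+2\kappa\sum_{e\in E_N}\re\rho\bigl(\sigma(e)-\phi(\partial e)\bigr)\Bigr).
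\]
The factors $2$ appear because~\cite{f} sums over both orientations. For $\beta=\infty$ we omit the first sum and require $d\sigma=0$ on $P_N$. We write $\E_{N,\beta,\kappa}$ for the expectation and $\langle\cdot\rangle_{\beta,\kappa}$ for its limit as $N\to\infty$. This limit is denoted by $\langle\cdot\rangle_{\beta,\kappa,\infty}$ in~\cite{f}.

\subsection{Wilson loops and Wilson lines}

A \emph{path} is a finite $1$-chain $\gamma=\sum_{e\in E}\gamma[e]\,e$, with coefficients in $\{-1,0,1\}$, whose boundary is either zero or the difference of two vertices. In the first case $\gamma$ is a \emph{loop}. We let $|\gamma|$ be the number of edges of $\gamma$, and in sums and products over $e\in\gamma$ these edges are oriented as in $\gamma$. The \emph{Wilson line observable} is
\[
 L_\gamma\coloneqq\rho\bigl(\sigma(\gamma)-\phi(\partial\gamma)\bigr).
\]
We put $H_\kappa(\gamma)\coloneqq\langle L_\gamma\rangle_{\infty,\kappa}$. For a loop this is $1$. For an open path and $G=\Z_2$, it is the Ising correlation of the two endpoints.

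\subsection{Main results}

\begin{theorem}\label{thm:Z2}
Let $G=\Z_2$, let $\beta\geq0$, and assume that $e^{-4\kappa}\leq1/600$. Then, for every path $\gamma$,
\begin{equation}\label{eq:Z2}
 \bigl|\langle L_\gamma\rangle_{\beta,\kappa}-\Theta'_{\beta,\kappa}(\gamma)H_\kappa(\gamma)\bigr|\leq1700\,e^{-4(\beta+\kappa)},
\end{equation}
where, for an arbitrary edge $e$,
\[
 \Theta'_{\beta,\kappa}(\gamma)\coloneqq\exp\Bigl(-2|\gamma|e^{-24\beta-4\kappa}\bigl(1+(e^{8\kappa}-1)q_\kappa\bigr)\Bigr),
 \qquad q_\kappa\coloneqq\frac{1-\langle L_e\rangle_{\infty,\kappa}}{2}.
\]
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem~\ref{thm:Z2} contains~\cite[Theorem~1.1]{f}. That theorem assumes $18^2e^{-4\kappa}(2+e^{-4\kappa})<1$, which gives $e^{-4\kappa}<1/648$. It also assumes that $6\beta>\kappa$ and that $\gamma$ runs along a large rectangle, neither of which is needed here. Its error bound is
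\[
 K_0\bigl(e^{-4(\beta+\kappa/6)}+|\gamma|^{-1/2}\bigr)^{1/4},
\]
with an explicit $K_0\geq2$ that depends on $\gamma$. The left side of~\eqref{eq:Z2} is at most $1$, and the right side is at most $9e^{-4(\beta+\kappa/6)}$. Taking fourth roots, we obtain this bound with $K_0=2$.
\end{remark}

\begin{remark}\label{rem:misprint}
The statement of~\cite[Theorem~1.1]{f} has $\langle L_e\rangle_{\infty,\kappa}$ in place of $q_\kappa$. This is a misprint: the proof there works with the probability $q_\kappa$ of a non-zero edge spin, see the definition of $\Theta'_{N,\beta,\kappa}$ in~\cite[Section~10.8]{f}. The correction is necessary. Fix a large square loop $\gamma$, and let $\kappa\to\infty$ with $e^{-24\beta}=e^{-4\kappa}/|\gamma|$. Then $\langle L_\gamma\rangle_{\beta,\kappa}\to1$ and the misprinted main term tends to $e^{-2}$, while the stated error bound is in the limit at most $2\cdot18^3|\gamma|^{-1/8}$.
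\end{remark}

The same argument handles every $\Z_n$. In Section~\ref{sec:proof} we use it to prove Theorem~\ref{thm:Zn}, which contains the general form~\cite[Theorem~10.1]{f} of Forsstr\"om's result, for all paths and with her constant.

\subsection{Applications}

Both theorems come from an estimate for $\log\langle L_\gamma\rangle_{\beta,\kappa}$, Proposition~\ref{prop:log}, which also applies to ratios.

\begin{example}
In the setting of Theorem~\ref{thm:Z2}, cut a loop $\gamma$ into two open paths $\gamma'$ and $\gamma''$. The terms proportional to length cancel, and Proposition~\ref{prop:log} gives, with an absolute implied constant,
\[
 \frac{\langle L_{\gamma'}\rangle_{\beta,\kappa}\langle L_{\gamma''}\rangle_{\beta,\kappa}}{\langle L_\gamma\rangle_{\beta,\kappa}}
 =H_\kappa(\gamma')^2\exp\Bigl(O\bigl(|\gamma|e^{-28\beta-8\kappa}+e^{-24\beta-4\kappa}\bigr)\Bigr).
\]
The limit of this ratio as $|\gamma|\to\infty$ with $\beta$ and $\kappa$ fixed is not covered by this estimate; see~\cite{fmf}.
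\end{example}

\subsection{Relation to other work}

The form of the leading term, and its explanation by minimal vortices on the path, are due to~\cite{f,flv21}, following~\cite{chatterjee}. The proof in~\cite{f} rests on two disagreement couplings, a classification of the configurations that disturb the path, a resampling step and a law of large numbers. We use none of these.

Analyticity of the model for large $\kappa$ is classical~\cite{os,fs}. The work closest to ours is Forsstr\"om's later treatment of Wilson lines by cluster expansion~\cite{fmf,fpure}, which builds on~\cite{fv}. For $G=\Z_2$ and straight paths or rectangular loops, \cite{fpure} shows that $\log\langle L_\gamma\rangle_{\beta,\kappa}$ is an affine function of $|\gamma|$ up to an exponentially small error, with coefficients given by sums over clusters. For those paths this is finer information than ours. We too expand the logarithm, but we never need a formula for the general term. Thus there are no polymers, Ursell functions or counts of connected sets, and no convergence theorem is imported. The functions $H_\kappa$ and $\Theta'_{\beta,\kappa}$ appear directly, with no resummation.

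The method of proving absence of zeros by induction, and then using Cauchy's estimate in place of a cluster expansion, is Dobrushin's~\cite{dobrushin}; see also~\cite{ss,barvinok}. Lemmas~\ref{lem:zeros} and~\ref{lem:taylor} adapt it to our model, and related zero-free results for many-body interactions can be found in~\cite{gmpst,neumann}. Lemma~\ref{lem:vortex} is known~\cite{cao,flv20}, and Lemma~\ref{lem:closed} expresses the Peierls observation that a contour separating two points surrounds one of them. We include proofs of all four.

Our contribution is the way these tools are applied. We attach a complex variable $z$ to each plaquette with $d\sigma\neq0$. As a function of $z$, the logarithm of the Wilson line expectation has constant term $\log H_\kappa(\gamma)$, and its next five coefficients vanish. The coefficient of $z^6$ is $\log\Theta'_{\beta,\kappa}(\gamma)$, up to a term that comes from the endpoints of $\gamma$. Everything else is bounded at once by the Schwarz lemma.

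\subsection{Structure of paper}

Sections~\ref{sec:prelim} and~\ref{sec:notation} collect elementary facts and notation. Section~\ref{sec:complex} treats the model with complex weights. Section~\ref{sec:first} contains the expansion in $z$, and Section~\ref{sec:proof} deduces the two theorems from it. Results of~\cite{f} are numbered as in the arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unitary gauge}

For $g\in G$, put
\[
 u(g)\coloneqq e^{-\kappa|1-\rho(g)|^2},\qquad v(g)\coloneqq e^{-\beta|1-\rho(g)|^2},
\]
with $v=\one_{\{0\}}$ when $\beta=\infty$. Both functions are even and equal $1$ at $0$. The substitution $\sigma\mapsto\sigma+d\phi$ removes $\phi$ from the measure and from the observable. From now on we therefore let $\sigma$ have weight $\prod_{e\in E_N}u(\sigma(e))\prod_{p\in P_N}v(d\sigma(p))$, and let $L_\gamma=\rho(\sigma(\gamma))$.

\subsection{Minimal vortices}

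Two distinct edges are \emph{adjacent} if they lie on a common plaquette. Each edge lies on six plaquettes and is adjacent to $18$ edges.

\begin{lemma}\label{lem:vortex}
Let $\sigma$ have finite support and $d\sigma\neq0$. Then $d\sigma$ is non-zero on at least six plaquettes. If there are exactly six, then $d\sigma=d(h\one_e)$ for a unique $e\in E$ and a unique $h\neq0$.
\end{lemma}

\begin{proof}
Consider a hyperplane on which one coordinate is a fixed integer, and suppose that it contains a plaquette of $\supp d\sigma$. In this copy of $\Z^3$, plaquettes are edges of the dual lattice. Since $dd\sigma=0$, the form $d\sigma$ is a finitely supported flow on them, conserved at each dual vertex, so its support contains a cycle. Hence the hyperplane contains at least four plaquettes of $\supp d\sigma$, not all parallel. If there are exactly four, the flow circulates around a unit square. This means that $d\sigma$ agrees in the hyperplane with $d(h\one_e)$, for some $h\neq0$ and some edge $e$ of the hyperplane.

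Each plaquette lies in exactly two hyperplanes, and two non-parallel plaquettes account for at least three. Thus $2|\supp d\sigma|\geq3\cdot4$. If equality holds, the hyperplane above contains exactly four plaquettes of $\supp d\sigma$. Then $d(\sigma-h\one_e)$ is supported on at most $2+2$ plaquettes, and so it vanishes. Finally, $e$ is the only edge common to the six plaquettes, which gives uniqueness.
\end{proof}

\subsection{Two analytic estimates}

Let $f$ be holomorphic with $|f|\leq M$ on the disc $|t|\leq T$. By \emph{Cauchy's estimate}, its $k$th Taylor coefficient has modulus at most $MT^{-k}$. By the \emph{Schwarz lemma}, if $f(t)=O(t^k)$ at $0$, then $|f(t)|\leq M(|t|/T)^k$ on the disc. The next lemma will take us from logarithms back to expectations.

\begin{lemma}\label{lem:exp}
Let $t,\eta\geq0$, let $X\in(0,1]$, and let $X'\in(0,e^{-t}]$. If $|\log X-\log X'|\leq\eta(1+t)$, then $|X-X'|\leq2\eta$.
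\end{lemma}

\begin{proof}
We may assume that $\eta\leq1/2$. Then $\max(X,X')\leq e^{(1-t)/2}\leq2/(1+t)$. Now use the inequality $|X-X'|\leq\max(X,X')\,|\log X-\log X'|$.
\end{proof}

\section{Additional notation and standing assumptions}\label{sec:notation}

Outside Section~\ref{sec:complex}, we assume that $\beta<\infty$. Define
\[
 a\coloneqq\sum_{g\neq0}u(g),\qquad b\coloneqq\max_{h\neq0}v(h),\qquad b_j\coloneqq\sum_{h\neq0}v(h)^j.
\]
For $G=\Z_2$ we have $a=e^{-4\kappa}$, $b=e^{-4\beta}$ and $b_j=b^j$. Throughout, we assume that
\begin{equation}\label{eq:A}
 a\leq1/600.\tag{A}
\end{equation}
For $j\in\{-1,0,1\}$ and $g\in G$, let
\begin{equation}\label{eq:Y}
 Y_j(g)\coloneqq\sum_{h\neq0}\rho(jh)\,v(h)^6\,\frac{u(g+h)}{u(g)},
 \qquad
 \lambda\coloneqq\bigl\langle(Y_0-Y_1)(\sigma(e))\bigr\rangle_{\infty,\kappa}.
\end{equation}
Here $Y_0(g)$ is the relative weight of creating a minimal vortex at an edge with spin $g$. We have $Y_{-1}(g)=Y_1(-g)=\overline{Y_1(g)}$ and $|Y_j|\leq Y_0$. By Lemma~\ref{lem:limit} below, the law of $\sigma(e)$ is even and does not depend on $e$. Hence $\lambda$ is real and non-negative, and it is unchanged if $Y_1$ is replaced by $Y_{-1}$. Directly from the definitions,
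\begin{equation}\label{eq:Ybounds}
 Y_0(0)\leq ab^6,\qquad u(g)Y_0(g)\leq(1+a)b^6,\qquad\sum_{g\in G}u(g)Y_0(g)=(1+a)b_6.
\end{equation}

\section{Complex weights}\label{sec:complex}

Let $x=(x_e)_{e\in E}$ and $y=(y_p)_{p\in P}$ be families of functions $G\to\mathbb{C}$ with $x_e(0)=y_p(0)=1$. We regard their values at $g\neq0$ as complex variables, and scalar multiples and norms refer to these values only. Put $\|x\|\coloneqq\sup_e\sum_{g\neq0}|x_e(g)|$. We call $(x,y)$ \emph{admissible} if $\|x\|\leq1/100$ and $|y_p(g)|\leq1$ for all $p$ and $g$. For a finitely supported $\sigma$ and a finite set $\Lambda\subseteq E$, define
\[
 x(\sigma)\coloneqq\prod_ex_e(\sigma(e)),\qquad
 w(\sigma)\coloneqq x(\sigma)\prod_py_p(d\sigma(p)),\qquad
 Z_\Lambda=Z_\Lambda(x,y)\coloneqq\sum_{\supp\sigma\subseteq\Lambda}w(\sigma).
\]
If $\xi$ is finitely supported and vanishes on $\Lambda$, we also let $Z^\xi_\Lambda\coloneqq\sum_{\supp\sigma\subseteq\Lambda}w(\xi+\sigma)$.

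\subsection{Absence of zeros}

\begin{lemma}\label{lem:zeros}
Let $(x,y)$ be admissible. Then $Z_\Lambda\neq0$, and
\begin{equation}\label{eq:ratio}
 \bigl|Z_\Lambda/Z_{\Lambda\smallsetminus\{e\}}-1\bigr|\leq1/37\qquad\text{for all }e\in\Lambda.
\end{equation}
Moreover, if $m$ edges of $\Lambda$ are adjacent to $\supp\xi$, then
\begin{equation}\label{eq:pinned}
 |Z^\xi_\Lambda|\leq(19/18)^m\,|x(\xi)|\,|Z_\Lambda|.
\end{equation}
\end{lemma}

\begin{proof}
Note that $(19/18)^{18}<2.7<100/37$. We use induction on $|\Lambda|$. If $\Lambda$ is empty, then $Z_\Lambda=1$ and $|Z_\Lambda^\xi|=|w(\xi)|\leq|x(\xi)|$. Otherwise, let $e\in\Lambda$ and $\Lambda'\coloneqq\Lambda\smallsetminus\{e\}$. Summing over the spin at $e$ gives
\begin{equation}\label{eq:recursion}
 Z^\xi_\Lambda=Z^\xi_{\Lambda'}+\sum_{g\neq0}Z^{\xi+g\one_e}_{\Lambda'}.
\end{equation}
For $\xi=0$, the bound~\eqref{eq:pinned} for $\Lambda'$ shows that the last sum has modulus at most $(19/18)^{18}\|x\|\,|Z_{\Lambda'}|\leq|Z_{\Lambda'}|/37$. This proves~\eqref{eq:ratio}, and that $Z_\Lambda\neq0$.

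If $m=0$, then $Z^\xi_\Lambda=w(\xi)Z_\Lambda$, and~\eqref{eq:pinned} holds. If $m\geq1$, choose $e$ adjacent to $\supp\xi$. Then $m-1$ edges of $\Lambda'$ are adjacent to $\supp\xi$, and at most $m-1+18$ are adjacent to $\supp(\xi+g\one_e)$. By~\eqref{eq:recursion}, the induction hypothesis and~\eqref{eq:ratio},
\[
 |Z^\xi_\Lambda|\leq\Bigl(\frac{19}{18}\Bigr)^{m-1}|x(\xi)|\cdot\frac{38}{37}\,|Z_{\Lambda'}|
 \leq\Bigl(\frac{19}{18}\Bigr)^{m-1}|x(\xi)|\cdot\frac{38}{36}\,|Z_\Lambda|.\qedhere
\]
\end{proof}

\subsection{The Taylor series of the logarithm}

The admissible pairs form a convex set. On it, $Z_\Lambda$ therefore has a holomorphic logarithm that vanishes at $x=0$. For a finite integer $1$-chain $\gamma$, let $x^\gamma_e(g)\coloneqq\rho(\gamma[e]g)\,x_e(g)$, so that $Z_\Lambda(x^\gamma,y)=\sum_\sigma\rho(\sigma(\gamma))w(\sigma)$. Define
\[
 F(x,y)\coloneqq\log Z_\Lambda(x^\gamma,y)-\log Z_\Lambda(x,y)=\sum_{k\geq1}F_k(x,y),
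\]
where $F_k$ is the part of the Taylor series that is homogeneous of degree $k$ in $x$.

\begin{lemma}\label{lem:taylor}
Let $(x,y)$ be admissible.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $(x',y)$ is admissible and $x'$ differs from $x$ on at most $m$ edges of $\Lambda$, then
\[
 |\log Z_\Lambda(x',y)-\log Z_\Lambda(x,y)|\leq m/18.
\]
\item If $m=|\Lambda\cap\supp\gamma|$, then $|F|\leq m/18$ and $|F_k(x,y)|\leq\frac{m}{18}(100\|x\|)^k$.
\item Let $S\subseteq\Lambda$ be the set of edges that occur in a monomial of degree $k$ in $x$. The coefficient of this monomial in $F$ is unchanged if $\Lambda$ is replaced by $S$. It is zero unless $S$ meets $\supp\gamma$ and lies in a box with sides at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:ratio} and continuity from $x=0$, removing one edge from $\Lambda$ changes $\log Z_\Lambda$ by at most $\log(37/36)<1/36$. Removing the $m$ edges from both partition functions gives~(i). Part~(ii) follows from~(i) and Cauchy's estimate for $t\mapsto F(tx,y)$.

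For~(iii), set the variables of all edges outside $S$ to zero. This keeps the coefficient, and replaces $\Lambda$ by $S$. If $S$ misses $\supp\gamma$, then $F$ is now zero. If $S$ splits into non-empty sets $S_1$ and $S_2$ with no adjacency between them, then $\log Z_S=\log Z_{S_1}+\log Z_{S_2}$ contains no monomial that involves both. Otherwise $S$ is a connected set of at most $k$ edges. It then lies in a box with sides at most $k$, since adding an adjacent edge to a set lengthens each side of its bounding box by at most one.
\end{proof}

\subsection{Existence of the infinite volume limit}

Let $\Lambda_N$ be the set of edges with at least one endpoint in $B_N$. Let $\E^0_{N,\beta,\kappa}$ be the expectation given by the weights $w$ on configurations supported in $\Lambda_N$, with $x_e=u$ and $y_p=v$ for all $e$ and $p$. This is the model with zero boundary conditions.

\begin{lemma}\label{lem:limit}
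Let $\beta\in[0,\infty]$. For every function of finitely many spins, the expectations $\E_{N,\beta,\kappa}$ and $\E^0_{N,\beta,\kappa}$ converge to the same limit. The limit is invariant under the symmetries of $\Z^4$ and under $\sigma\mapsto-\sigma$. Moreover, $F(u,v)$ is real and $0<\langle L_\gamma\rangle_{\beta,\kappa}\leq1$.
\end{lemma}

\begin{proof}
The functions $\rho(\sigma(\gamma))$, with $\gamma$ a finite integer chain, span the functions in question. Both expectations of $\rho(\sigma(\gamma))$ have the form $e^{F(u,y)}$. For $\E^0_{N,\beta,\kappa}$ we take $\Lambda=\Lambda_N$ and $y=v$. For $\E_{N,\beta,\kappa}$ we take $\Lambda=E_N$, with $y_p=v$ on $P_N$ and $y_p\equiv1$ elsewhere. By Lemma~\ref{lem:taylor}(iii), $F_k$ depends only on the part of $\Lambda$ and $y$ within distance $k+1$ of $\gamma$. So for large $N$ it is independent of $N$ and of the boundary condition, and it respects the symmetries. By Lemma~\ref{lem:taylor}(ii), $|F_k|\leq|\supp\gamma|\,6^{-k}$, and dominated convergence gives the limit.

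For $t\in[0,1]$, the number $Z_\Lambda(tu^\gamma,v)$ is real, by the symmetry $\sigma\mapsto-\sigma$. It never vanishes and equals $1$ at $t=0$, so its logarithm is real. Thus $F(u,v)$ is real and bounded uniformly in $N$.
\end{proof}

\subsection{Closed configurations}

Let $y^0$ be the family with $y^0_p=\one_{\{0\}}$ for every $p$. It corresponds to $\beta=\infty$, where only closed configurations contribute. In this case the bound on $F$ does not grow with the path.

\begin{lemma}\label{lem:closed}
The Taylor series of $\log Z_\Lambda(x,y^0)$ has no terms of degree less than $7$. If $\gamma$ is a path and $\|x\|\leq2a$, then $|F(x,y^0)|\leq824\,a^2$.
\end{lemma}

\begin{proof}
If $\sigma$ is closed and $\sigma(e)\neq0$, then each of the six plaquettes at $e$ carries another edge of $\supp\sigma$. This gives the first claim.

For closed $\sigma$, the value $\sigma(\gamma)$ depends only on $\partial\gamma$. Hence so does $F(x,y^0)$, and it vanishes for a loop. Let $\gamma$ have endpoints $r_1$ and $r_2$. By Lemma~\ref{lem:taylor}(iii), the edge set of a monomial that occurs in $F_k$ lies in a box with sides at most $k$, and meets every path from $r_1$ to $r_2$. The complement of a box is connected, so this box contains $r_1$ or $r_2$. Thus $F_k$ is unchanged if we keep only those edges of $\Lambda$ that lie in one of the two cubes $r_i+[-k,k]^4$.

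Now replace $\gamma$ by a shortest path from $r_1$ to $r_2$, which has at most $4k$ edges in each cube. Lemma~\ref{lem:taylor}(ii), with $m\leq8k$ and $200a\leq1/3$, gives
\[
 |F(x,y^0)|\leq\sum_{k\geq7}\frac{8k}{18}(200a)^k\leq(200a)^2\cdot\frac49\sum_{k\geq7}k\,3^{2-k}=(200a)^2\cdot\frac5{243}\leq824\,a^2.\qedhere
\]
\end{proof}

\section{A first version of the main result}\label{sec:first}

\begin{proposition}\label{prop:log}
Let $G=\Z_n$ and assume~\eqref{eq:A}. Then, for every path $\gamma$,
\[
 \bigl|\log\langle L_\gamma\rangle_{\beta,\kappa}-\log H_\kappa(\gamma)+\lambda|\gamma|\bigr|\leq1700\,|\gamma|\,a^2b^7+850\,ab_6.
\]
\end{proposition}

\begin{proof}
Take $\Lambda=\Lambda_N\supseteq\supp\gamma$, and write $\E\coloneqq\E^0_{N,\infty,\kappa}$. Let $y^z_p(g)\coloneqq zv(g)$ for all $p$ and $g\neq0$, and put
\[
 \Phi(s,z)\coloneqq F(su,y^z),\qquad|s|\leq1/(100a),\quad|z|\leq1/b.
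\]
On this bidisc $\Phi$ is holomorphic, and $|\Phi|\leq|\gamma|/18$ by Lemma~\ref{lem:taylor}(ii). Also,
\[
 \Phi(1,1)=\log\E^0_{N,\beta,\kappa}[L_\gamma],\qquad\Phi(1,0)=\log\E[L_\gamma].
\]
The weight of $\sigma$ carries the factor $s^{|\supp\sigma|}z^{|\supp d\sigma|}$. By Lemma~\ref{lem:vortex}, we can therefore write
\begin{equation}\label{eq:expansion}
 \Phi(s,z)=\Phi(s,0)+c(s)z^6+R(s,z),\qquad R(s,z)=O(z^7).
\end{equation}

\smallskip\noindent\emph{The remainder.}
Cauchy's estimate gives $|c(s)z^6|\leq|\gamma|/18$, so $|R|\leq|\gamma|/6$. The terms of $\Phi$ that are linear in $s$ come from configurations with a single edge, and these carry exactly $z^6$. Hence $R=O(s^2)$ as well. The Schwarz lemma, applied first in $z$ and then in $s$, gives
\begin{equation}\label{eq:R}
 |R(1,1)|\leq\frac{|\gamma|}{6}(100a)^2b^7\leq1700\,|\gamma|\,a^2b^7.
\end{equation}

\smallskip\noindent\emph{The coefficient of $z^6$.}
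By Lemma~\ref{lem:vortex}, a configuration in $\Lambda$ that carries $z^6$ is uniquely of the form $\sigma+h\one_e$, with $\sigma$ closed and $h\neq0$. Here $e\in\Lambda$, since an edge with both endpoints outside $B_N$ lies on a plaquette that does not meet $B_N$. So $\sigma$ is also supported in $\Lambda$. Adding $h\one_e$ multiplies the weight of $\sigma$ by $z^6v(h)^6u(\sigma(e)+h)/u(\sigma(e))$, and multiplies $L_\gamma$ by $\rho(\gamma[e]h)$. Reading off the coefficient of $z^6$ in each of the two logarithms, we find
\begin{equation}\label{eq:c}
 c(1)=\sum_{e\in\Lambda}\biggl(\frac{\E\bigl[L_\gamma Y_{\gamma[e]}(\sigma(e))\bigr]}{\E[L_\gamma]}-\E\bigl[Y_0(\sigma(e))\bigr]\biggr)
 =\sum_{e\in\supp\gamma}\E\bigl[(Y_{\gamma[e]}-Y_0)(\sigma(e))\bigr]+D,
\end{equation}
where
\[
 D\coloneqq\sum_{e\in\Lambda}\biggl(\frac{\E\bigl[L_\gamma Y_{\gamma[e]}(\sigma(e))\bigr]}{\E[L_\gamma]}-\E\bigl[Y_{\gamma[e]}(\sigma(e))\bigr]\biggr).
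\]
The sum over $\supp\gamma$ in~\eqref{eq:c} tends to $-\lambda|\gamma|$ as $N\to\infty$.

\smallskip\noindent\emph{The endpoint term.}
The value of $D$ does not change if a constant is subtracted from each $Y_{\gamma[e]}$. Therefore
\[
 D=\frac{d}{dt}F(u+t\delta,y^0)\Big|_{t=0},\qquad\text{where }\delta_e(g)\coloneqq u(g)\bigl(Y_{\gamma[e]}(g)-Y_{\gamma[e]}(0)\bigr).
\]
By~\eqref{eq:Ybounds}, $\|\delta\|\leq\sum_{g\neq0}u(g)Y_0(g)+aY_0(0)\leq(1+a)b_6$. So $\|u+t\delta\|\leq2a$ on the disc $|t|\leq a/((1+a)b_6)$. Lemma~\ref{lem:closed} and Cauchy's estimate give
\begin{equation}\label{eq:D}
 |D|\leq824(1+a)\,ab_6\leq850\,ab_6.
\end{equation}
Insert~\eqref{eq:R}, \eqref{eq:c} and~\eqref{eq:D} into~\eqref{eq:expansion} at $s=z=1$, and let $N\to\infty$ using Lemma~\ref{lem:limit}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{A proof of Theorem~\ref{thm:Z2}}

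\begin{proof}[Proof of Theorem~\ref{thm:Z2}]
For $G=\Z_2$ we have $Y_1=-Y_0$, $Y_0(0)=ab^6$ and $Y_0(1)=b^6/a$. At $\beta=\infty$, the probability that $\sigma(e)=1$ is $q_\kappa$. Hence
\[
 \lambda=2ab^6\bigl(1+(a^{-2}-1)q_\kappa\bigr)\geq2ab^6,\qquad e^{-\lambda|\gamma|}=\Theta'_{\beta,\kappa}(\gamma).
\]
The error in Proposition~\ref{prop:log} is thus at most $850\,ab\,(1+\lambda|\gamma|)$. Lemma~\ref{lem:exp}, with $t=\lambda|\gamma|$, now gives~\eqref{eq:Z2}.
\end{proof}

\subsection{General cyclic groups}

For $G=\Z_n$, the leading term is written in~\cite{f} by means of the functions
\[
 \theta(g)\coloneqq\frac{\sum_h\rho(h)v(h)^6u(g+h)}{\sum_hv(h)^6u(g+h)}=\frac{1+Y_1(g)}{1+Y_0(g)},
 \qquad
 \Theta_{\beta,\kappa}(\gamma)\coloneqq\Bigl\langle\prod_{e\in\gamma}\theta(\sigma(e))\Bigr\rangle_{\infty,\kappa}.
\]

\begin{theorem}\label{thm:Zn}
Let $G=\Z_n$ and assume~\eqref{eq:A}. Put $\varepsilon\coloneqq a^{1/6}b_1$ and $Q\coloneqq ab^6/(1-\theta(0))$. Then, for every path $\gamma$,
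\begin{equation}\label{eq:Zn}
 \bigl|\langle L_\gamma\rangle_{\beta,\kappa}-\Theta_{\beta,\kappa}(\gamma)H_\kappa(\gamma)\bigr|\leq\min(1,\,100\,Q\varepsilon).
\end{equation}
\end{theorem}

\begin{remark}
Since $u$ and $v$ attain their maxima over $G\smallsetminus\{0\}$ at the same element, we have $Q\leq(n-1)(1+a)/(1-\cos(2\pi/n))$.

Theorem~\ref{thm:Zn} contains~\cite[Theorem~10.1]{f}, whose hypothesis $18^2a(2+a)<1$ implies~\eqref{eq:A}. In the notation used there, $\varepsilon=\alpha_2(\beta,\kappa)$, and the error bound is at least $K_6\varepsilon^\tau$. Here $\tau\in[0,1/3]$ and $K_6=2^{1-\tau}A^\tau$, where $A$ is a sum of non-negative terms. One of these terms is $K_2\alpha_2^6/\alpha_5\geq4\cdot18^2ab^6/\alpha_5$. Taking $g_1=\dots=g_6=0$ in the definition of $\alpha_5$ gives $\alpha_5\leq1-\theta(0)$, so $A\geq100Q$. The right side of~\eqref{eq:Zn} is therefore at most $(A\varepsilon)^\tau\leq K_6\varepsilon^\tau$.
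\end{remark}

In view of Proposition~\ref{prop:log}, what remains is to compare $\Theta_{\beta,\kappa}(\gamma)$ with $e^{-\lambda|\gamma|}$. Put $\psi\coloneqq1-\theta=(Y_0-Y_1)/(1+Y_0)$. Then
\begin{equation}\label{eq:psi}
 |\psi|\leq2\min(1,Y_0),\qquad\psi(-g)=\overline{\psi(g)},\qquad0<\psi(0)\leq2ab^6.
\end{equation}
Let $\pi(g)$ be the probability that $\sigma(e)=g$ under $\langle\cdot\rangle_{\infty,\kappa}$.

\begin{lemma}\label{lem:pi}
For $g\neq0$, we have $\pi(g)\leq\frac14(au(g))^{7/6}$.
\end{lemma}

\begin{proof}
Let $S$ consist of $e$ and its $18$ neighbours. Put $\tilde u(0)\coloneqq1$, and $\tilde u(h)\coloneqq3u(h)$ for $h\neq0$. For non-negative weights $Z_{\Lambda\smallsetminus S}\leq Z_\Lambda$, so~\eqref{eq:pinned} shows that $\sigma$ takes prescribed values $\xi$ on $S$ with probability at most $\prod_{e'\in S}\tilde u(\xi(e'))$. Since $\sigma$ is closed,
\[
 \pi(g)\leq3u(g)\Bigl(\sum_{g_1+g_2+g_3=g}\tilde u(g_1)\tilde u(g_2)\tilde u(g_3)\Bigr)^6.
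\]
In each term, some $g_i$ satisfies $|1-\rho(g_i)|\geq|1-\rho(g)|/3>0$, and hence
\[
 u(g_i)\leq\min\bigl(a,u(g)^{1/9}\bigr)\leq a^{3/4}u(g)^{1/36}.
\]
Summing over $i$ and over the other two variables, we bound the inner sum by $9(1+3a)^2a^{3/4}u(g)^{1/36}$. Thus $\pi(g)\leq3\cdot10^6a^{9/2}u(g)^{7/6}$, and~\eqref{eq:A} gives the claim.
\end{proof}

\begin{lemma}\label{lem:Theta}
We have $0<\Theta_{\beta,\kappa}(\gamma)\leq1$. If $\varepsilon\leq1/50$, then
\[
 \bigl|\log\Theta_{\beta,\kappa}(\gamma)+\lambda|\gamma|\bigr|\leq6\,\varepsilon\,ab^6|\gamma|.
\]
\end{lemma}

\begin{proof}
Take $\Lambda$ and $\E$ as in the proof of Proposition~\ref{prop:log}. For $|t|\leq T\coloneqq\max(1,a/b_6)$, let
\[
 x^t_e(g)\coloneqq u(g)\,\frac{1-t\psi(\gamma[e]g)}{1-t\psi(0)},\qquad
 f(t)\coloneqq\log Z_\Lambda(x^t,y^0)-\log Z_\Lambda(u,y^0).
\]
By~\eqref{eq:Ybounds} and~\eqref{eq:psi}, we have $T\psi(0)\leq2a$ and $T\sum_{g\neq0}u(g)|\psi(g)|\leq2a(1+a)$. So $\|x^t\|\leq4a$, the function $f$ is well defined, and
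\begin{equation}\label{eq:product}
 \E\Bigl[\prod_{e\in\gamma}\bigl(1-t\psi(\sigma(e))\bigr)\Bigr]=(1-t\psi(0))^{|\gamma|}e^{f(t)}.
\end{equation}
The function $s\mapsto\log Z_\Lambda(sx^t,y^0)-\log Z_\Lambda(su,y^0)$ is bounded by $|\gamma|/18$ for $|s|\leq1/(400a)$, by Lemma~\ref{lem:taylor}(i). It is $O(s^7)$ by Lemma~\ref{lem:closed}. Hence $|f|\leq M\coloneqq(400a)^7|\gamma|/18$. As in Lemma~\ref{lem:limit}, $f$ is real on $[0,1]$. Taking $t=1$ and using $|\theta|\leq1$, we get $0<\Theta_{\beta,\kappa}(\gamma)\leq1$.

Since $f(0)=0$, Cauchy's estimate and the Schwarz lemma give $|f(1)-f'(0)|\leq2M/T^2\leq2Mb_6^2/a^2$. Now compare the logarithm of~\eqref{eq:product} at $t=1$ with its derivative at $t=0$, and let $N\to\infty$. Using $b_6^2\leq b^6b_1^6$ and $ab^6\leq\varepsilon^6$, we obtain
\begin{equation}\label{eq:step1}
 \Bigl|\log\Theta_{\beta,\kappa}(\gamma)+|\gamma|\sum_g\pi(g)\psi(g)\Bigr|
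 \leq|\gamma|\psi(0)^2+\frac{2Mb_6^2}{a^2}
 \leq\Bigl(4+\frac{400^7a^3}{9}\Bigr)\varepsilon^6ab^6|\gamma|.
\end{equation}
The bracket is less than $9\cdot10^8$. So for $\varepsilon\leq1/50$, the right side is at most $3\varepsilon ab^6|\gamma|$.

Finally, $\lambda=\sum_g\pi(g)\psi(g)(1+Y_0(g))$ and $|\psi|\leq2Y_0^{1/6}$. By Lemma~\ref{lem:pi}, \eqref{eq:Ybounds} and the inequality $bb_6\leq b^6b_1$,
\[
 \Bigl|\lambda-\sum_g\pi(g)\psi(g)\Bigr|\leq2\sum_g\pi(g)Y_0(g)^{7/6}
 \leq2(ab^6)^{7/6}+\tfrac12a^{7/6}(1+a)^{7/6}bb_6\leq3\varepsilon ab^6.
\]
Together with~\eqref{eq:step1}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Zn}]
Both terms on the left of~\eqref{eq:Zn} lie in $(0,1]$, and $Q\geq1/2$ by~\eqref{eq:psi}. We may therefore assume that $\varepsilon\leq1/50$. Lemma~\ref{lem:pi} gives $\pi(0)\geq1/2$. Since $\re(Y_0-Y_1)\geq0$, it follows that $\lambda\geq\pi(0)\psi(0)\geq\psi(0)/2$, that is, $ab^6\leq2Q\lambda$.

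As $a^{5/6}\leq1/200$, the error in Proposition~\ref{prop:log} is at most
\[
 8.5\,\varepsilon ab^6|\gamma|+4.25\,\varepsilon\leq17\,Q\varepsilon(1+\lambda|\gamma|).
\]
The error in Lemma~\ref{lem:Theta} is at most $12\,Q\varepsilon\lambda|\gamma|$. Two applications of Lemma~\ref{lem:exp} give
\[
 \bigl|\langle L_\gamma\rangle_{\beta,\kappa}-e^{-\lambda|\gamma|}H_\kappa(\gamma)\bigr|\leq34\,Q\varepsilon,
 \qquad
 \bigl|\Theta_{\beta,\kappa}(\gamma)-e^{-\lambda|\gamma|}\bigr|\leq24\,Q\varepsilon.
\]
Since $0<H_\kappa(\gamma)\leq1$, the theorem follows from the triangle inequality.
\end{proof}

\end{document}
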